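\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\Nb}{{\mathbb{N}}}
\newcommand{\Rb}{{\mathbb{R}}}
\newcommand{\Zb}{{\mathbb{Z}}}
\newcommand{\Mat}{{\mathbb{R}^{d\times N}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title[A direct characterization of two-scale gradient Young measures]
{A direct proof of the characterization of two-scale gradient Young measures}
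\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Babadjian, Ba\'{\i}a and Santos
which characterizes two-scale gradient Young measures by a Jensen
inequality. A generating sequence is built one cube at a time, each
choice being directed against the error left by the previous ones. No
separation argument and no reduction to homogeneous measures are needed.
The necessity of the conditions is obtained from a Lipschitz truncation,
without appeal to any homogenization theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Young measures \cite{Y} record the limiting distribution of the
values of an oscillating sequence. Those which arise from gradients were
identified by Kinderlehrer \& Pedregal \cite{KP1,KP2} through Jensen's
inequality for quasiconvex functions. In periodic homogenization one also
needs to know where in the periodicity cell each value is taken. This
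information is kept by the two-scale Young measures of E \cite{E} (see
also Pedregal \cite{P}), which refine the two-scale convergence of
Nguetseng \cite{N} and Allaire \cite{A}.

Fix $1<p<+\infty$, let $Q:=(0,1)^N$, and write $\la\cdot\ra$ for the
componentwise fractional part. The study of energies of the form
$$\int_\Om f(\la x/\e\ra,\nabla u(x))\,dx,\qquad u\in W^{1,p}(\Om;\Rb^d),$$
leads to the Young measures of pairs $(\la\cdot/\e_n\ra,\nabla u_n)$, called
\emph{two-scale gradient Young measures} (Definition \ref{def} below). It
also leads to the homogenized density of Braides \cite{B} and M\"uller
\cite{Mu},
\begin{equation}\label{fhom}
f_{\rm hom}(F):=\lim_{T\to+\infty}\ \inf_{\phi\in W^{1,p}_0((0,T)^N;\Rb^d)}
\frac1{T^N}\int_{(0,T)^N}f(\la y\ra,F+\nabla\phi(y))\,dy.
\end{equation}
Babadjian, Ba\'{\i}a \& Santos \cite[Theorem 1.1]{BBS} proved that the two
notions are in duality. Their test functions form the space $\E_p$ of
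continuous $f:\overline Q\times\Mat\to\Rb$ for which $f(y,\xi)/(1+|\xi|^p)$
converges as $|\xi|\to+\infty$, uniformly in $y\in\overline Q$. No sign or
coercivity is required of $f$, so that $f_{\rm hom}$ may take the value
$-\infty$. Our purpose is to give a simpler proof of their result.

\begin{thm}\label{main}
Let $\Om\subset\Rb^N$ be bounded and open, and let
$\{\nu_{(x,y)}\}_{(x,y)\in\Om\times Q}$ be a weak* measurable family of
probability measures on $\Mat$. It is a two-scale gradient Young measure
if and only if it has the following properties:
\begin{itemize}
\item[i)] for some $u\in W^{1,p}(\Om;\Rb^d)$ and
$u_1\in L^p(\Om;W^{1,p}_{\rm per}(Q;\Rb^d))$,
$$\int_{\Mat}\xi\,d\nu_{(x,y)}(\xi)=\nabla u(x)+\nabla_yu_1(x,y)
\quad\text{for a.e. }(x,y)\in\Om\times Q;$$
\item[ii)] for each $f\in\E_p$,
$$\int_Q\int_{\Mat}f(y,\xi)\,d\nu_{(x,y)}(\xi)\,dy\geq f_{\rm hom}(\nabla u(x))
\quad\text{for a.e. }x\in\Om;$$
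\item[iii)] $\displaystyle\int_\Om\int_Q\int_{\Mat}|\xi|^p\,
d\nu_{(x,y)}(\xi)\,dy\,dx<+\infty$.
\end{itemize}
\end{thm}

In \cite{BBS} the boundary of $\Om$ is assumed to be Lipschitz; this will
play no role here.

The proof of sufficiency in \cite{BBS} has two stages, as in \cite{KP2}.
First, lemmas on boundary values, gluing and averaging are used to show
that the homogeneous measures with a given barycenter form a closed convex
set, and the Hahn--Banach Theorem is applied to that set. Then a general
measure is localized at almost every point and reassembled over a Vitali
covering. The same scheme is followed by Fotso Tachago, Nnang, Tchinda \&
Zappale \cite{FNTZ} in Orlicz--Sobolev spaces, and by Bertazzoni,
Torricelli \& Zappale \cite{BTZ} without the gradient constraint. For
measures with a single scale, simplified proofs are due to Sychev \cite{S}
and to Kristensen \& Rai\c{t}\u{a} \cite{KR}. The latter also treats
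concentrations and general differential constraints, and it retains both
the separation argument and the two stages.

We replace both stages by one recursion. Cut $\Om$ into small cubes and fix
finitely many test functions. Suppose that oscillations have been placed in
the first $i-1$ cubes, leaving a vector $S_{i-1}$ of errors on the test
functions. Use $S_{i-1}$ as the coefficients of a new integrand. For that
integrand, condition ii) provides an oscillation in the $i$-th cube whose
error has an essentially nonpositive scalar product with $S_{i-1}$. The
errors thus accumulate only through their squares, whose sum is small when
the cubes are small. A small multiple of $|\xi|^p$, added to the integrand,
keeps the gradients bounded in $L^p$. The whole argument is inequality
(\ref{key}) below. This way of steering a sum of vectors is the one behind
Blackwell's approachability theorem \cite{Bl} and greedy approximation in
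Hilbert spaces (Jones \cite{J}). We are not aware of an earlier use of it
in the characterization of Young measures.

The proof of necessity in \cite{BBS} relies on the homogenization theorem
of \cite{B,Mu}, on two-scale compactness, and on the Decomposition Lemma
of Fonseca, M\"uller \& Pedregal \cite{FMP}. We use none of these. Condition
ii) follows from formula (\ref{fhom}) and a Lipschitz truncation in the
manner of Acerbi \& Fusco \cite{AF}, the technique which also underlies the
Decomposition Lemma. Condition i) then follows from ii) by testing with
divergence free fields, as is done for two-scale limits in \cite{N,A}. Apart
from textbook analysis, we only need the two classical properties of the
maximal function recalled in Section \ref{sec:trunc}.

The paper is arranged as follows. Section 2 fixes the notation and proves
three elementary lemmas. Section 3 contains the proof of Theorem
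\ref{main}, first the necessity and then the sufficiency.

\section{Some preliminaries}

\subsection{Notation}

\noindent The Lebesgue measure of a set $A$ is $|A|$ and its indicator
function is $\chi_A$. Cubes are open, with sides parallel to the axes.
Functions in $W^{1,p}_0(A;\Rb^d)$ are extended by zero, and
$W^{1,p}_{\rm per}(Q;\Rb^d)$ is the closure in $W^{1,p}(Q;\Rb^d)$ of the
$Q$-periodic $\C^1$ functions. We set $X:=\overline Q\times\Mat$ and write
$\mu(f):=\int_Xf\,d\mu$. The space $\C_0(X)$ of continuous functions
vanishing at infinity consists of the restrictions to $X$ of the elements
of $\C_0(\Rb^N\times\Mat)$. We shall use the functions
$$\omega(y,\xi):=|\xi|^p,\qquad
\theta_R(y,\xi):=\min\{1,(R+1-|\xi|)^+\}\quad(R>0).$$

We give $\E_p$ the norm $\|f\|:=\sup_X|f|/(1+\omega)$. Division by
$1+\omega$ identifies $\E_p$ with the continuous functions on the compact
metrizable space $\overline Q\times(\Mat\cup\{\infty\})$, so $\E_p$ is
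separable. It contains $\omega$ and $\C_0(X)$, and it is invariant under
the translations
$$\tau_Ff(y,\xi):=f(y,F+\xi),\qquad F\in\Mat.$$
Finally, for $A$ bounded and open and $v\in W^{1,p}(A;\Rb^d)$, we put
$$I_\e(f,v,A):=\int_Af(\la x/\e\ra,\nabla v(x))\,dx.$$

\subsection{The homogenized density}

\noindent Each pair $T\in\Nb$, $\phi\in W^{1,p}_0((0,T)^N;\Rb^d)$ defines a
probability measure $\sigma$ on $X$ by
\begin{equation}\label{cell}
\sigma(f):=\frac1{T^N}\int_{(0,T)^N}f(\la y\ra,\nabla\phi(y))\,dy.
\end{equation}
Let $\K$ be the set of these measures, which also appear in \cite{BBS}. The
following lemma is the usual tiling argument.

\begin{lemma}\label{tiling}
\begin{itemize}
\item[a)] Let $A$ be bounded and open, and let $\sigma\in\K$. There are
$v_\e\in W^{1,p}_0(A;\Rb^d)$ such that, as $\e\to0$, $v_\e\to0$ in
$L^p(A;\Rb^d)$ and $I_\e(f,v_\e,A)\to|A|\,\sigma(f)$ for all $f\in\E_p$.
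\item[b)] For $f\in\E_p$ the limit {\rm(\ref{fhom})} exists in
$[-\infty,+\infty)$, and for every cube $A$
\begin{equation}\label{inf}
f_{\rm hom}(0)=\inf_{\sigma\in\K}\sigma(f)
=\lim_{\e\to0}\ \inf_{w\in W^{1,p}_0(A;\Rb^d)}\frac{I_\e(f,w,A)}{|A|}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $\sigma$ be given by (\ref{cell}). On each cube $\e T(k+Q)$,
$k\in\Zb^N$, contained in $A$, put $v_\e(x):=\e\phi(x/\e-Tk)$. Put
$v_\e:=0$ outside the union $A_\e$ of these cubes. Then
$\|v_\e\|_{L^p}=O(\e)$, $|A\setminus A_\e|\to0$ and
$$\big|I_\e(f,v_\e,A)-|A_\e|\,\sigma(f)\big|\leq\|f\|\,|A\setminus A_\e|.$$

b) Enclose $A$ in a cube $A'_\e=\e(k+TQ)$, with $k\in\Zb^N$ and $T\in\Nb$,
whose side exceeds that of $A$ by at most $2\e$. Given
$w\in W^{1,p}_0(A;\Rb^d)$, use $\phi(y):=w(\e(k+y))/\e$ in (\ref{cell}) to get
$$I_\e(f,w,A)\geq|A'_\e|\inf_{\sigma\in\K}\sigma(f)-\|f\|\,|A'_\e\setminus A|.$$
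Together with a), this proves the second equality in (\ref{inf}). For $A=Q$
and $\e=1/T$, the last term of (\ref{inf}) is a rescaling of (\ref{fhom})
with $F=0$. For other values of $F$, replace $f$ by $\tau_Ff$.
\end{proof}

\subsection{Two-scale gradient Young measures}

\noindent Let $\mu=\{\mu_x\}_{x\in\Om}$ be a weak* measurable family of
probability measures on $X$, and let $\e_n\to0$. We say that
$\{u_n\}\subset W^{1,p}(\Om;\Rb^d)$ \emph{generates $\mu$ along $\{\e_n\}$} if
\begin{equation}\label{gen}
\lim_{n\to+\infty}\int_\Om\psi(x,\la x/\e_n\ra,\nabla u_n(x))\,dx
=\int_\Om\mu_x(\psi(x,\cdot,\cdot))\,dx
\end{equation}
whenever $\psi(x,y,\xi)=z(x)\varphi(y,\xi)$ with $z\in L^1(\Om)$ and
$\varphi\in\C_0(X)$. These products span a dense subspace of
$L^1(\Om;\C_0(X))$, and both integrals in (\ref{gen}) are bounded by the
norm of $\psi$ in that space. It is therefore equivalent to require
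(\ref{gen}) for all $\psi\in L^1(\Om;\C_0(X))$, or for all $\psi$ in any
subset with dense span.

A family $\{\nu_{(x,y)}\}$ as in Theorem \ref{main} will be identified with
$\nu=\{\nu_x\}_{x\in\Om}$, where $\nu_x:=\nu_{(x,y)}\otimes dy$. The next
definition is that of \cite{BBS}.

\begin{defi}\label{def}
We call $\nu$ a {\rm two-scale gradient Young measure} if, along every
sequence $\e_n\to0$, it is generated by some bounded sequence in
$W^{1,p}(\Om;\Rb^d)$.
\end{defi}

As in \cite{KP2,BBS}, it is convenient to subtract the macroscopic gradient.

\begin{lemma}\label{center}
Let $u\in W^{1,p}(\Om;\Rb^d)$ and define
$\mu_x(f):=\nu_x(\tau_{-\nabla u(x)}f)$.
\begin{itemize}
\item[a)] $\{u+v_n\}$ generates $\nu$ along $\{\e_n\}$ if and only if
$\{v_n\}$ generates $\mu$ along $\{\e_n\}$.
\item[b)] Condition {\rm iii)} is equivalent to
$\int_\Om\mu_x(\omega)\,dx<+\infty$. When it holds, {\rm ii)} is equivalent to
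\begin{equation}\label{J}
\text{for each }f\in\E_p,\qquad\mu_x(f)\geq f_{\rm hom}(0)
\quad\text{for a.e. }x\in\Om.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $\psi(x,y,\xi)\mapsto\psi(x,y,\xi+\nabla u(x))$ is a
bijection of $L^1(\Om;\C_0(X))$. This shows that $\mu$ is weak* measurable
and proves a). The first claim in b) holds because
$\nabla u\in L^p(\Om;\Mat)$.

Assume ii) and iii). Outside a single null set of points $x$, we have
$\nu_x(\omega)<+\infty$ and the inequality in ii) holds for all $g$ in a
countable dense subset of $\E_p$. Given $f\in\E_p$ and $\delta>0$, choose
such a $g$ within distance $\delta$ of $f+\delta(1+\omega)$. Then
$f\leq g\leq f+2\delta(1+\omega)$, and so
$$f_{\rm hom}(\nabla u(x))\leq g_{\rm hom}(\nabla u(x))\leq\nu_x(g)
\leq\nu_x(f)+2\delta\,\nu_x(1+\omega).$$
Letting $\delta\to0$, we see that the null set in ii) can be chosen
independently of $f$. We may thus apply ii) at $x$ to
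$\tau_{-\nabla u(x)}f$, which gives (\ref{J}). The converse is proved in the
same way, starting from $\mu$ and translating by $+\nabla u(x)$.
\end{proof}

\subsection{Lipschitz truncation}\label{sec:trunc}

\noindent Let $Mg$ be the Hardy--Littlewood maximal function of
$g\in L^1(\Rb^N)$, and let $C$ denote constants depending only on $N$ and
$d$. We recall two facts. First, $|g|\leq Mg$ a.e.\ and
\begin{equation}\label{weak}
|\{Mg>\lambda\}|\leq C\lambda^{-1}\|g\|_{L^1}\quad\text{for }\lambda>0
\end{equation}
(see Stein \cite[Chapter I]{St}). Second, if $A$ is a cube,
$v\in W^{1,1}(A;\Rb^d)$ and $g:=|\nabla v|\chi_A$, then at all Lebesgue
points $x,x'\in A$ of $v$
\begin{equation}\label{point}
|v(x)-v(x')|\leq C|x-x'|\,(Mg(x)+Mg(x'))
\end{equation}
(cf.\ Bojarski \& Haj{\l}asz \cite{BH}). Indeed, $x$ and $x'$ lie in the
closure of a cube $P\subset A$ of side $r\leq|x-x'|$. Summing Poincar\'e's
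inequality over dyadic subcubes of $P$ shrinking to $x$ shows that $v(x)$
is within $CrMg(x)$ of the mean of $v$ on $P$, and likewise for $x'$.

The next lemma is a variant of the truncation of \cite{AF} (see \cite{DMS}
for truncations which preserve zero boundary values). It bounds the
gradient and imposes the boundary condition in a single step.

\begin{lemma}\label{trunc}
Let $A$ be a cube, $v\in W^{1,p}(A;\Rb^d)$ and $\lambda>0$. There exist
$w\in W^{1,p}_0(A;\Rb^d)$ with $|\nabla w|\leq C\lambda$ and a measurable set
$G\subset A$ such that $\nabla w=\nabla v$ and $|\nabla v|\leq2\lambda$ a.e.\
in $G$, and
$$|A\setminus G|\leq\frac C\lambda\int_A(|\nabla v|-\lambda)^+\,dx
+\big|\{x\in A:|v(x)|>\lambda\dist(x,\partial A)\}\big|.$$
\end{lemma}

\begin{proof}
With $g$ as above, let $G$ be the set of Lebesgue points $x\in A$ of $v$ at
which $Mg(x)\leq2\lambda$ and $|v(x)|\leq\lambda\dist(x,\partial A)$. Since
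$Mg\leq\lambda+M((g-\lambda)^+)$, the bound on $|A\setminus G|$ follows from
(\ref{weak}). By (\ref{point}), the function equal to $v$ on $G$ and to $0$
on $\Rb^N\setminus A$ is $C\lambda$-Lipschitz. Let $w$ be a
$C\lambda$-Lipschitz extension of it to $\Rb^N$. Then
$w\in W^{1,p}_0(A;\Rb^d)$, and $\nabla w=\nabla v$ a.e.\ in $G$ because
$w=v$ there.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent Throughout this section, $\nu$ is a family as in Theorem
\ref{main}.

\subsection{Necessity}

\noindent Bounded sequences in $W^{1,p}(\Om;\Rb^d)$ have weakly convergent
subsequences, so it is enough to prove the following.

\begin{lemma}\label{nec}
Suppose that $u_n\rightharpoonup u$ in $W^{1,p}(\Om;\Rb^d)$ and that
$\{u_n\}$ generates $\nu$ along some sequence $\e_n\to0$. Then {\rm i)--iii)}
hold with this function $u$.
\end{lemma}

\begin{proof}
Let $v_n:=u_n-u$ and $\Lambda:=\sup_n\int_\Om|\nabla v_n|^p\,dx$. The
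sequence $\{v_n\}$ generates the family $\mu$ of Lemma \ref{center}.

\smallskip
{\it Step 1: condition} iii). By (\ref{gen}),
$\int_\Om\mu_x(\theta_R\omega)\,dx\leq\Lambda$. Let $R\to+\infty$ and use
monotone convergence.

\smallskip
{\it Step 2: condition} ii). Fix $f\in\E_p$, a cube $A\subset\Om$ and
$\lambda\geq1$, and let $w_n$ and $G_n$ be given by Lemma \ref{trunc} for
$v_n$. Put $h_\lambda(y,\xi):=(|\xi|-\lambda)^+$. As
$h_\lambda\leq\theta_Rh_\lambda+R^{1-p}\omega$, (\ref{gen}) gives
$$\limsup_{n\to+\infty}\int_A(|\nabla v_n|-\lambda)^+\,dx
\leq\int_A\mu_x(h_\lambda)\,dx+R^{1-p}\Lambda,$$
and the last term disappears when $R\to+\infty$, since $p>1$. By Rellich's
Theorem $v_n\to0$ in measure on $A$, so the measure of
$\{x\in A:|v_n(x)|>\lambda\dist(x,\partial A)\}$ tends to $0$. Using
$\lambda^{p-1}h_\lambda\leq\omega\chi_{\{|\xi|>\lambda\}}$, we obtain
\begin{equation}\label{bad}
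\limsup_{n\to+\infty}\lambda^p|A\setminus G_n|
\leq C\int_A\mu_x(\omega\chi_{\{|\xi|>\lambda\}})\,dx.
\end{equation}
The integrands of $I_{\e_n}(f,w_n,A)$ and $I_{\e_n}(\theta_{2\lambda}f,v_n,A)$
agree a.e.\ in $G_n$. Both are bounded in absolute value by $c\lambda^p$,
with $c$ independent of $n$ and $\lambda$. Hence (\ref{inf}), (\ref{gen}) and
(\ref{bad}) yield
\begin{align*}
|A|\,f_{\rm hom}(0)&\leq\liminf_{n\to+\infty}I_{\e_n}(f,w_n,A)\\
&\leq\int_A\mu_x(\theta_{2\lambda}f)\,dx
+2cC\int_A\mu_x(\omega\chi_{\{|\xi|>\lambda\}})\,dx.
\end{align*}
By Step 1 and dominated convergence, the right hand side tends to
$\int_A\mu_x(f)\,dx$ as $\lambda\to+\infty$. Since $A$ is arbitrary,
Lebesgue's Differentiation Theorem gives (\ref{J}), and hence ii).

\smallskip
{\it Step 3: condition} i). By iii) and Jensen's inequality, the function
$$b(x,y):=\int_{\Mat}\xi\,d\nu_{(x,y)}(\xi)-\nabla u(x)$$
belongs to $L^p(\Om;L^p(Q;\Mat))$. Let $k\in\Zb^N$, let $B\in\Mat$ satisfy
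$Bk=0$, and let $s(y)$ be either $\cos(2\pi k\cdot y)B$ or
$\sin(2\pi k\cdot y)B$. The field $s$ is periodic and its rows are
divergence free. Hence the functions $f(y,\xi):=\pm s(y)\cdot\xi$, which lie
in $\E_p$, satisfy $f_{\rm hom}(0)=0$. By (\ref{J}),
$$\int_Qs(y)\cdot b(x,y)\,dy=0\quad\text{for a.e. }x\in\Om.$$
Let $k$ run through $\Zb^N$ and $B$ through a basis of $\{B:Bk=0\}$. We find
that, for a.e.\ $x$ and all $k$, the $k$-th Fourier coefficient of
$b(x,\cdot)$ has the form $a_k\otimes k$ with $a_k\in\mathbb C^d$. The
Fej\'er means of $b(x,\cdot)$, which converge to it in $L^p$, are therefore
gradients of trigonometric polynomials. By Poincar\'e's inequality, $\nabla$
is an isomorphism from the functions of mean zero in
$W^{1,p}_{\rm per}(Q;\Rb^d)$ onto a closed subspace $\G$ of $L^p(Q;\Mat)$.
Thus $b(x,\cdot)\in\G$ for a.e.\ $x$, and
$u_1(x,\cdot):=\nabla^{-1}b(x,\cdot)$ defines an element of
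$L^p(\Om;W^{1,p}_{\rm per}(Q;\Rb^d))$ satisfying i).
\end{proof}

\subsection{Sufficiency}

\noindent The converse follows from the next lemma, in which the function
$u_1$ is not needed.

\begin{lemma}\label{suf}
Let $u\in W^{1,p}(\Om;\Rb^d)$, and assume {\rm ii)} and {\rm iii)}. There are
$v_\e\in W^{1,p}_0(\Om;\Rb^d)$, $\e>0$, such that for every sequence
$\e_n\to0$ we have $v_{\e_n}\rightharpoonup0$ in $W^{1,p}(\Om;\Rb^d)$ and
$\{u+v_{\e_n}\}$ generates $\nu$ along $\{\e_n\}$.
\end{lemma}

\begin{proof}
Let $\mu$ be as in Lemma \ref{center}. It satisfies (\ref{J}), and
$E:=\int_\Om\mu_x(\omega)\,dx$ is finite. Let $\D$ be the collection of the
nonempty intersections of $\Om$ with dyadic cubes $2^{-j}(k+Q)$, $j\in\Nb$,
$k\in\Zb^N$. List as $\psi_1,\psi_2,\dots$ the products
$\chi_D(x)\varphi(y,\xi)$, where $D\in\D$ and $\varphi$ belongs to a countable
dense subset of the unit ball of $\C_0(X)$. Their span is dense in
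$L^1(\Om;\C_0(X))$.

\smallskip
{\it Step 1: the recursion.} Fix $m\in\Nb$ and put
$\Psi:=(\psi_1,\dots,\psi_m)$. Let $A_1,\dots,A_L$ be the sets of $\D$ of one
generation $j$. They are open and disjoint, and they cover $\Om$ up to a
null set. We take $j$ so large that $|A_i|\leq1/(4m^3)$ and that $\Psi$ is
independent of $x$ on each $A_i$. There it equals a function
$\Psi_i\in\C_0(X)^m$ with $|\Psi_i|\leq\sqrt m$.

We now choose $\sigma_i\in\K$ and $S_i\in\Rb^m$ for $i=1,\dots,L$, starting
from $S_0:=0$. Given $S_{i-1}$, consider the integrand
$$f_i:=\frac1m\,\omega+2\,S_{i-1}\cdot\Psi_i\in\E_p.$$
By (\ref{inf}) and (\ref{J}),
$|A_i|\inf_{\sigma\in\K}\sigma(f_i)\leq\int_{A_i}\mu_x(f_i)\,dx$. We can
therefore pick $\sigma_i\in\K$ with
$$\int_{A_i}(\sigma_i-\mu_x)(f_i)\,dx\leq\frac{|A_i|}{m^2}.$$
We then set
$$R_i:=\int_{A_i}(\sigma_i-\mu_x)(\Psi_i)\,dx,\qquad S_i:=S_{i-1}+R_i.$$
Note that $|R_i|^2\leq4m|A_i|^2\leq|A_i|/m^2$. Expanding the square
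$|S_{i-1}+R_i|^2$ gives
\begin{equation}\label{key}
\begin{split}
|S_i|^2-|S_{i-1}|^2&+\frac1m\int_{A_i}(\sigma_i-\mu_x)(\omega)\,dx\\
&=\int_{A_i}(\sigma_i-\mu_x)(f_i)\,dx+|R_i|^2\leq\frac{2|A_i|}{m^2}.
\end{split}
\end{equation}
Write $E_m:=\sum_i|A_i|\,\sigma_i(\omega)\geq0$. Summing (\ref{key}) over $i$,
we get $|S_L|^2+(E_m-E)/m\leq2|\Om|/m^2$, and consequently
\begin{equation}\label{bounds}
E_m\leq E+\frac{2|\Om|}m,\qquad|S_L|^2\leq\frac{E+2|\Om|}m.
\end{equation}

\smallskip
{\it Step 2: the generating functions.} Let $v^m_\e\in W^{1,p}_0(\Om;\Rb^d)$
be the sum over $i$ of the functions given by Lemma \ref{tiling} a) for $A_i$
and $\sigma_i$. As $\e\to0$,
\begin{gather*}
\|v^m_\e\|_{L^p}\to0,\qquad\int_\Om|\nabla v^m_\e|^p\,dx\to E_m,\\
\int_\Om\Psi(x,\la x/\e\ra,\nabla v^m_\e(x))\,dx
-\int_\Om\mu_x(\Psi(x,\cdot,\cdot))\,dx\to\sum_{i=1}^LR_i=S_L.
\end{gather*}
Choose $\eta_m$, strictly decreasing to $0$, so that these three quantities
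are within $1/m$ of their limits for all $\e\leq\eta_m$. Define
$v_\e:=v^m_\e$ for $\eta_{m+1}<\e\leq\eta_m$, and $v_\e:=0$ for $\e>\eta_1$.

Let $\e_n\to0$. The corresponding indices $m$ tend to $+\infty$. By
(\ref{bounds}), it follows that $v_{\e_n}\to0$ in $L^p(\Om;\Rb^d)$, that
\begin{equation}\label{energy}
\limsup_{n\to+\infty}\int_\Om|\nabla v_{\e_n}|^p\,dx\leq E,
\end{equation}
and that $\{v_{\e_n}\}$ satisfies (\ref{gen}) for each of
$\psi_1,\psi_2,\dots$ Thus $v_{\e_n}\rightharpoonup0$ in $W^{1,p}(\Om;\Rb^d)$
and $\{v_{\e_n}\}$ generates $\mu$. By Lemma \ref{center} a),
$\{u+v_{\e_n}\}$ generates $\nu$.
\end{proof}

Theorem \ref{main} is now proved. We end with the independence of the
sequence of scales, which is the consequence of the characterization used
in \cite[Theorem 1.2]{BBS} to represent homogenized energies. The
construction also gives control of boundary values and of concentrations.

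\begin{coro}
Suppose that $u_n\rightharpoonup u$ in $W^{1,p}(\Om;\Rb^d)$ and that $\{u_n\}$
generates $\nu$ along one sequence of scales tending to $0$. Then $\nu$ is a
two-scale gradient Young measure. Along any sequence $\e_n\to0$, it is
generated by functions $\tilde u_n\in u+W^{1,p}_0(\Om;\Rb^d)$ such that
$\tilde u_n\rightharpoonup u$ and $\{|\nabla\tilde u_n|^p\}$ is equi-integrable.
\end{coro}

\begin{proof}
Apply Lemmas \ref{nec} and \ref{suf}, and take $\tilde u_n:=u+v_{\e_n}$. By
(\ref{energy}) and (\ref{gen}),
$$\limsup_{n\to+\infty}\int_{\{|\nabla v_{\e_n}|\geq R+1\}}|\nabla v_{\e_n}|^p\,dx
\leq E-\int_\Om\mu_x(\theta_R\omega)\,dx.$$
The right hand side tends to $0$ as $R\to+\infty$, which proves the
equi-integrability.
\end{proof}

\end{document}
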